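\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\title{Gradual Elaboration Mechanisms under Unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study efficient mechanism design when agents differ in awareness and nobody can bound in advance how much an unforeseen contingency matters. Pram and Schipper implement efficient outcomes under pooled awareness in conditionally dominant strategies, using a disclosure premium defined by a maximum over all payoff types. We remove the need for this maximum to be finite or known. Our mediator raises awareness step by step along a random chain and computes the premium from the reports made on the way. The mechanism satisfies ex post participation constraints or, with at least three agents, runs no deficit. These results are tight. Randomization can be avoided in all environments if and only if awareness levels are totally ordered, two agents do not suffice for no deficit, and participation and no deficit cannot be guaranteed together. For totally ordered levels we find the pointwise smallest premium consistent with participation. When awareness levels are the subsets of $m$ items, we determine the optimal worst-case premium per unit of stake exactly. It is asymptotic to $\binom{m}{\lfloor m/2\rfloor}$.
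\end{abstract}

\section{Introduction}

Models of unawareness describe agents who fail to conceive of some contingencies, as opposed to agents who merely do not know which contingency obtains (\cite{HMS2006,HMS2013}). Pram and Schipper \cite{PS2025a,PS2025b} brought these models to efficient mechanism design. In their dynamic elaboration Vickrey--Clarke--Groves (VCG) mechanisms, a mediator collects reports, announces the awareness contained in them, and lets the agents refine what they said. Their main theorem states that an efficient outcome at the pooled awareness level is implemented in conditionally dominant strategies. A version with Clarke transfers runs no deficit.

An agent who would profit from keeping a contingency to herself is induced to disclose it by a premium. In \cite[Definition 5]{PS2025a} this premium is a maximum over all profiles of payoff types. The mediator must therefore know the type spaces at the disclosed levels, and the maximum must be finite. With Clarke transfers it is infinite already in a single-object auction with two awareness levels and no cap on values.

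Such a cap is hard to come by in the applications that motivate the theory. A contractor who points out a hazard on a construction site does not thereby tell the buyer how costly it can be for rival contractors. A second practical concern is that the premium is charged to the agents who were taken by surprise. Accordingly, the participation constraints obtained in \cite{PS2025b} for general environments cover only outcomes that agents anticipate ex ante. One would like an efficient mechanism that needs no cap, runs no deficit, and leaves nobody worse off than by staying out. We determine how much of this can be achieved.

Our starting point is that the mediator can \emph{measure} what an agent would have gained by concealing. She withholds part of what was disclosed, collects the reports that the other agents make at the lower level, and only then reveals more. If awareness levels are not totally ordered, one run cannot visit all of them. She then follows a random chain and weights each level by the inverse of the probability of visiting it. This yields the following results.
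\begin{enumerate}
\item Efficient implementation in conditionally dominant strategies is possible for arbitrary type spaces whenever each awareness level has finitely many levels below it. Transfers depend only on reported values and on the order of the disclosed levels. With nonnegative values, ex post participation constraints hold for all agents, including the surprised ones (Theorem~\ref{thm:main}). With at least three agents, no deficit can be obtained instead (Theorem~\ref{thm:deficit}).
\item The finiteness condition, the randomization and the third agent are each necessary, and participation and no deficit are in general incompatible (Theorems~\ref{thm:nec}--\ref{thm:part}). Corollary~\ref{cor:class} gives the resulting classification.
\item On chains we identify the pointwise cheapest mechanism that satisfies participation (Theorem~\ref{thm:part}). On lattices of subsets, no mechanism has a lower worst-case premium per unit of stake than ours (Theorem~\ref{thm:rate}).
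\end{enumerate}
All proofs are in the appendix.

\section{Model}

\subsection{Payoff Types and Awareness}

We use the framework of \cite{PS2025a}, except that the lattice may be infinite. The set of agents is $I=\{1,\dots,n\}$ with $n\ge2$. Awareness levels form a lattice $(L,\le)$ with a least element $\bot$ and at least one other element. Write $L(\ell):=\{k\in L:k\le\ell\}$.

An \emph{environment} specifies disjoint nonempty payoff type spaces $T_i^\ell$ and nonempty compact outcome sets $X^\ell$, with $X^k\subseteq X^\ell$ for $k\le\ell$. For $k\le\ell$ there is a surjective projection $t_i\mapsto t_i|k$ from $T_i^\ell$ to $T_i^k$. Projections compose, and $t_i|\ell=t_i$ on $T_i^\ell$. Let $\bm T^\ell:=\prod_iT_i^\ell$. A type $t_i\in T_i^\ell$ has an upper semi-continuous value function $v_i(\cdot,t_i)$ on $X^\ell$. Her utility from outcome $x$ and transfer $\tau_i$ is $v_i(x,t_i)+\tau_i$. Her \emph{stake} is
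\[
s_i(t_i):=\sup_{x\in X^\ell}v_i(x,t_i)-\inf_{x\in X^\ell}v_i(x,t_i).
\]
We assume that each single type has a finite stake. This is automatic if outcome sets are finite or value functions are continuous, and it cannot be dropped (Remark~\ref{rem:stake}). We impose no bound across types.

A \emph{state} consists of initial awareness levels $(\ell_i)_{i\in I}$ and a profile $\bm t\in\bm T^p$, where $p:=\bigvee_i\ell_i$ is the \emph{pooled awareness level}. An outcome is \emph{efficient} for $\bm t\in \bm T^p$ if it maximizes $\sum_iv_i(x,t_i)$ over $X^p$.

Given opponents' types $\bm t_{-i}$ of level $k$, agent $i$'s \emph{Clarke price} for $x\in X^k$ and her \emph{Clarke utility} from a value function $w$ are
\[
P_i(x,\bm t_{-i}):=\max_{x'\in X^k}\sum_{j\ne i}v_j(x',t_j)-\sum_{j\ne i}v_j(x,t_j),\qquad
C_i(w,\bm t_{-i}):=\sup_{x\in X^k}\big(w(x)-P_i(x,\bm t_{-i})\big).
\]
An outcome is efficient if and only if it maximizes $v_i(\cdot,t_i)-P_i(\cdot,\bm t_{-i})$. Moreover,
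\begin{equation}\label{eq:price}
0\le P_i(x,\bm t_{-i})\le\sum_{j\ne i}s_j(t_j),
\end{equation}
and some outcome has price zero. Hence $C_i(0,\bm t_{-i})=0$, and $C_i(w,\bm t_{-i})\ge0$ if $w\ge0$.

Our lower bounds concern environments in which new awareness can change values freely. In a \emph{product environment}, each agent has a convex set $\V_i$ of bounded nonnegative functions on $\bigcup_\ell X^\ell$, upper semi-continuous on each $X^\ell$, with $0\in\V_i$. The types in $T_i^\ell$ are all maps $t_i:L(\ell)\to\V_i$. Projection is restriction, and $v_i(\cdot,t_i)=t_i(\ell)$. Two cases are of special interest.
\begin{itemize}
\item In the \emph{auction environment}, $X^\ell=I$ names the recipient of an object and $\V_i=\{\alpha\mathbf 1_{\{i\}}:\alpha\ge0\}$. A type lists a value $\alpha$ for the object at each level.
\item In the \emph{binary environment}, $X^\ell=\{0,1\}$ and $\V_i=\R_+^{\{0,1\}}$.
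\end{itemize}

\noindent\textbf{Example 1.} A site is auctioned among three bidders. Awareness levels are the subsets of $\{\text{road},\text{rail}\}$, two possible transport links. Bidder 1 is aware of both links and the others of neither. Their values are as follows.
\[
\begin{array}{c|cccc}
&\emptyset&\{\text{road}\}&\{\text{rail}\}&\{\text{road},\text{rail}\}\\\hline
\text{Bidder 1}&12&12&12&12\\
\text{Bidder 2}&2&6&4&10\\
\text{Bidder 3}&1&1&1&1
\end{array}
\]
In a second price auction, bidder 1 pays $10$ if she discloses both links and $2$ if she stays silent.\hfill$\Box$

\subsection{Mechanisms and Conditional Dominance}

The impossibility results require a general notion of mechanism. A \emph{mechanism} proceeds in stages. At each stage the agents simultaneously send reports to a mediator. She then either sends a message to each agent or stops and selects an outcome and transfers. Reports and messages are arbitrary objects, each with a level in $L$. The following rules apply.
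\begin{itemize}
\item An agent's \emph{current awareness} is the join of $\ell_i$ and the levels of the messages she has received. She perceives the projection of $t_i$ to this level.
\item She chooses her report from a set determined by her own past reports and received messages. Its level may not exceed her current awareness. Some report is always available.
\item Let $\ell$ be the join of the levels of all reports so far. The mediator's messages have level at most $\ell$, and the outcome she selects lies in $X^\ell$.
\item At each stage the mediator may observe, and remember, a private lottery with finite support. The mechanism is \emph{deterministic} if she never does. Every play ends after finitely many stages.
\end{itemize}
The mechanisms of \cite{PS2025a} belong to this class. Current awareness never exceeds the pooled level.

An \emph{information set} of agent $i$ consists of $\ell_i$, her past reports and received messages, and her currently perceived type. A \emph{strategy} assigns an available report to each information set. Given a state and a strategy profile there are finitely many plays by K\H{o}nig's lemma, so all expected utilities are finite sums.

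\begin{definition}\label{def:dom}
A strategy $\sigma_i^*$ is \emph{conditionally dominant} if the following holds. Let $h$ be an information set of $i$, and take a state whose pooled level equals her current awareness at $h$. Let $\bm\sigma_{-i}$ be any strategies of her opponents such that $(\sigma_i^*,\bm\sigma_{-i})$ reaches $h$ with positive probability. Then no change of her strategy at $h$ and later information sets increases $\E[v_i(x,t_i)+\tau_i\mid h]$.
\end{definition}

The restriction on states expresses that the agent cannot conceive of levels beyond her own. For deterministic mechanisms this is the notion of \cite[Definition 3]{PS2025a}. The expectation is over the mediator's lotteries only, so no beliefs about other agents are involved.

\begin{definition}\label{def:impl}
A mechanism \emph{implements efficiently} if it has a profile $\bm\sigma^*$ of conditionally dominant strategies such that, in every state, every play under $\bm\sigma^*$ ends with an outcome that is efficient at the pooled level. It runs \emph{no deficit} if $\sum_i\tau_i\le0$ in all these plays. It satisfies \emph{ex post participation} if $v_i(x,t_i)+\tau_i\ge0$ for all $i$ in all these plays.
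\end{definition}

Participation is thus evaluated at the pooled level, after all surprises. Our negative results use no deficit and participation only in expectation over the mediator's lotteries.

\subsection{Gradual Elaboration Mechanisms}

Suppose that every $L(\ell)$ is finite. A \emph{saturated chain to $p$} is a sequence $\bot=c_0<\dots<c_d=p$ with no level strictly between consecutive members.

\begin{definition}[Gradual Elaboration Mechanism]\label{def:gem}
\leavevmode
\begin{itemize}
\item[] Stage $0$: Each agent $i$ reports a type $t_i^0$. Let $\hat\ell_i$ be its level and let $\hat p:=\bigvee_i\hat\ell_i$. The mediator privately draws a saturated chain $c_0<\dots<c_d$ to $\hat p$, uniformly at random.
\item[] Stages $u=1,\dots,d$: The mediator announces $c_u$ and nothing else. Each agent $i$ reports a type $t_i^u$ of level $\hat\ell_i\vee c_u$ that projects to $t_i^{u-1}$.
\item[] Stop: Let $\hat{\bm t}:=\bm t^d\in\bm T^{\hat p}$. The mediator selects an outcome $x$ that is efficient for $\hat{\bm t}$ and pays $\tau_i=-P_i(x,\hat{\bm t}_{-i})+a_i$, with $a_i$ specified below.
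\end{itemize}
Agent $i$ is the \emph{discloser} if $\hat\ell_i=\hat p$ and $\bigvee_{j\ne i}\hat\ell_j<\hat p$.
\end{definition}

There is at most one discloser. \emph{Truth-telling} means always reporting one's currently perceived type.

The protocol differs from that of \cite{PS2025a} in two respects. First, awareness is released gradually, and agents are not told whether more is to come. An agent's report after hearing $c_1,\dots,c_u$ is therefore the report she would have made had $c_u$ been the final level, whatever her strategy. Second, agents can raise awareness only at stage $0$.\footnote{This matters because our strategies may depend on the stage. If late disclosure earns the same premium as early disclosure, as in \cite{PS2025a}, then an aware bidder gains by waiting when her rival's strategy is to elaborate to a high bid if made aware early and to a low bid if made aware late.}

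\section{Efficient Implementation}

For $k\le p$, let $\pi_p(k)>0$ be the probability that a uniformly random saturated chain to $p$ contains $k$. Define
\[
\gamma_p(k):=\max\big\{\pi_{k_0}(k)+\dots+\pi_{k_N}(k)\;:\;N\ge0,\ k=k_0<\dots<k_N=p\big\},
\]
and put $\gamma_p(k):=0$ if $k\not\le p$. These numbers depend only on $L(p)$. In a play of the mechanism, let $z_j^0:=0$ and let
\[
z_j^u:=\max\{z_j^{u-1},\,s_j(\hat t_j|c_u)\}\qquad(u=1,\dots,d)
\]
be the record of agent $j$'s reported stakes along the chain. Her \emph{index} is
\begin{equation}\label{eq:index}
b_j:=\sum_{u=1}^d\frac{\gamma_{\hat p}(c_u)}{\pi_{\hat p}(c_u)}\,\big(z_j^u-z_j^{u-1}\big)\ \ge\ 0.
\end{equation}

\begin{definition}[Gradual Elaboration VCG Mechanism]\label{def:vcg}
This is the gradual elaboration mechanism with $a_i=\sum_{j\ne i}b_j$ if $i$ is the discloser and $a_i=0$ otherwise.
\end{definition}

By \eqref{eq:price}, the opponents' stakes bound the prices that the discloser faces. Dividing by $\pi$ makes up for the levels that the chain misses. The factor $\gamma$ ensures that each further step of disclosure covers both these prices and the premium available one step earlier.

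\begin{theorem}\label{thm:main}
Suppose that every $L(\ell)$ is finite. In every environment, the gradual elaboration VCG mechanism implements efficiently, with truth-telling as the conditionally dominant strategy. Every agent receives at least her Clarke utility at the pooled level in every truthful play. In particular, ex post participation holds if values are nonnegative. The mechanism is deterministic if $L$ is a chain.
\end{theorem}

\noindent\textbf{Example 1 (Continuation).} At the top level, the ratio $\gamma/\pi$ is $3$ for each single link and $1$ for the pair. If the road is announced first, then $b_2=3\cdot6+4=22$. If the rail is announced first, then $b_2=3\cdot4+6=18$. In both cases $b_3=3$. Bidder 1's expected utility from full disclosure is $12-10+23=25$. Disclosing one link yields $13$, and silence yields $10$.\hfill$\Box$

\medskip
The next result shows that neither the finiteness condition nor the lottery is an artifact of our construction.

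\begin{theorem}\label{thm:nec}
Suppose that some mechanism implements efficiently in the auction environment.
\begin{enumerate}
\item[(a)] Then every $L(\ell)$ is finite.
\item[(b)] If the mechanism is deterministic, then $L$ is a chain, and in some state with pooled level $p$ it uses at least $|L(p)|$ stages, for each $p\in L$.
\end{enumerate}
\end{theorem}

Thus no choice of Groves terms extends the deterministic mechanisms of \cite{PS2025a} to unbounded values once two awareness levels are incomparable. On chains, our mechanism uses the least possible number of stages among deterministic mechanisms.

\begin{remark}[Known bounds]\label{rem:bounded}
Suppose that every $L(\ell)$ is finite and that stakes at level $k$ are known to be at most $\bar s(k)$. Then the constant premium of \cite{PS2025a} can be combined with our single round of disclosure. Announce $\hat p$ at once, and pay the discloser $(n-1)\sum_{\bot<k\le\hat p}\bar s(k)$, shared equally by the others. This deterministic two-stage mechanism implements efficiently with no deficit for every $n\ge2$.
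\end{remark}

\begin{remark}[Infinite stakes]\label{rem:stake}
If a single type can have an infinite stake, then efficient implementation can fail even with two agents, two levels, and upper semi-continuous values.
\end{remark}

\section{No Deficit}

A constant premium can be charged to the other agents without distorting their reports. Ours cannot be shared equally, because agent $j$ would then pay part of her own index. However, the premium is a sum of terms that each depend on the type reports of one agent only. Each term can therefore be charged to third parties.

\begin{definition}[Self-Financed Mechanism]\label{def:self}
Let $n\ge3$. If there is a discloser $i$, set
\[
a_i=\sum_{j\ne i}b_j,\qquad a_g=-\frac1{n-2}\sum_{j\notin\{i,g\}}b_j\quad\text{for }g\ne i.
\]
Otherwise set all $a_g$ to zero.
\end{definition}

\begin{theorem}\label{thm:deficit}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $n\ge3$ and every $L(\ell)$ is finite. In every environment, the self-financed mechanism implements efficiently by truth-telling. In every play, truthful or not, its revenue is the Clarke revenue $\sum_iP_i(x,\hat{\bm t}_{-i})\ge0$.
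\item[(b)] If $n=2$, then every mechanism that implements efficiently in the auction environment runs arbitrarily large expected deficits.
\end{enumerate}
\end{theorem}

In Example 1, bidder 3 pays $b_2$ and bidder 2 pays $b_3$. Both would have preferred to stay out. We now ask whether a better design could avoid this.

\section{Participation Constraints}

Consider a product environment and a state with pooled level $p$. Fix an agent $i$ and let $q:=\bigvee_{j\ne i}\ell_j$. For $k'<k\le p$, define
\[
\delta_i(k',k):=\sup_{w\in\V_i}\big(C_i(w,\bm t_{-i}|k')-C_i(w,\bm t_{-i}|k)\big).
\]
This is the most that $i$ can lose in Clarke utility when her opponents' awareness rises from $k'$ to $k$. It lies between $0$ and $\sum_{j\ne i}s_j(t_j|k)$, by taking $w=0$ and by \eqref{eq:price}. Let
\[
R_i:=\sup\Big\{\sum_{u=1}^N\delta_i(k_{u-1},k_u)\;:\;N\ge0,\ q=k_0<\dots<k_N=p\Big\}.
\]
In the auction environment, $\delta_i(k',k)=(y^k-y^{k'})^+$, where $y^k$ is the highest rival value at level $k$. On a chain, $R_i$ is then the sum of the increases in the highest rival value between $q$ and $p$.

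\begin{theorem}\label{thm:part}
Consider a product environment.
\begin{enumerate}
\item[(a)] Suppose that a mechanism implements efficiently with ex post participation. Then in every state, each agent's expected utility is at least her Clarke utility at the pooled level, plus $R_i$ if $\ell_i=p$.
\item[(b)] Suppose that $L$ is a chain and every $L(\ell)$ is finite. Consider the gradual elaboration mechanism that pays the discloser $a_i=R_i$, computed from the reports, and sets all other $a_j$ to zero. It implements efficiently with ex post participation and attains the bound in (a) for every agent in every state. Consequently, efficient implementation with both ex post participation and no deficit is possible if and only if $R_i$ is at most the Clarke revenue in every state with $\ell_i=p$.
\item[(c)] For every $L$ and $n$, no mechanism implements efficiently with both ex post participation and no deficit in the auction environment. This remains true if values are restricted to $[0,1]$.
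\end{enumerate}
\end{theorem}

Part (c) applies to bounded values. The gap between anticipated and actual participation in \cite{PS2025b} therefore cannot be closed in general by any other mechanism without a deficit. Theorems~\ref{thm:main}--\ref{thm:part} combine into the following classification.

\begin{corollary}\label{cor:class}
Fix $L$ and $n$. Efficient implementation is possible in every environment if and only if every $L(\ell)$ is finite. It is possible deterministically in every environment if and only if, in addition, $L$ is a chain. In either case:
\begin{enumerate}
\item[(i)] ex post participation can be added in every environment with nonnegative values;
\item[(ii)] no deficit can be added in every environment if and only if $n\ge3$;
\item[(iii)] in some environment with nonnegative values, the two cannot be added together.
\end{enumerate}
\end{corollary}

\section{The Size of the Premium}

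In Example 1 we have $R_1=8$, whereas our mechanism pays $23$ on average. On the leading example of \cite{PS2025a}, in which awareness levels are sets of items, we show that premia of our size are nevertheless unavoidable in the worst case. Let
\[
K_m:=\max_{1\le r\le m}\ \binom mr\sum_{u=r}^m\binom ur^{-1}.
\]
The first four values are $1$, $3$, $11/2$ and $9$.

\begin{theorem}\label{thm:rate}
Let $L$ be the lattice of subsets of $m$ items.
\begin{enumerate}
\item[(a)] In every environment and every play of the mechanisms of Definitions~\ref{def:vcg} and~\ref{def:self}, the premium of a discloser $i$ is at most $K_m\sum_{j\ne i}\max_{k\le\hat p}s_j(\hat t_j|k)$.
\item[(b)] Take any mechanism that implements efficiently in the binary environment. There is a constant $A$ such that, for every $M>0$, some state has the following properties. Agent 2's stake is at most $M$ at every level, all other agents' values are identically zero, and the expected transfer to agent 1 is at least $K_mM-A$.
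\item[(c)] $K_m=(1+O(1/m))\binom m{\lfloor m/2\rfloor}$.
\end{enumerate}
\end{theorem}

In the states of part (b), agent 1's Clarke price is zero, so her entire transfer is a premium. Parts (a) and (b) thus identify $K_m$ as the exact optimal rate. Part (b) assumes neither participation nor no deficit. We do not determine the optimal rate for general lattices.

\begin{remark}[The cost of dominance]\label{rem:expost}
Suppose that truth-telling need only be optimal against truthful opponents. Then in any product environment with finite $L(\ell)$, the mediator can announce $\hat p$ at once and pay the discloser $R_i$, computed from the projections of the final reports. On subsets of $m$ items, this premium is at most $m\sum_{j\ne i}\max_ks_j(t_j|k)$. The exponential growth of $K_m$ is therefore the cost of guarding against arbitrary strategies of the opponents.
\end{remark}

\section{Related Literature}

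The closest work is that of Pram and Schipper \cite{PS2025a,PS2025b}. The type structure, the solution concept, the elaboration of earlier reports, and the idea of adding a recursively increasing premium to the transfers of \cite{Vickrey1961,Clarke1971,Groves1973} are theirs. Conditional dominance goes back to \cite{SW1998} and was extended to unawareness in \cite{MS2023}. In procurement, \cite{HS2020} construct an efficient mechanism for disclosing design flaws that can be verified. The iterated revelation mechanisms of \cite{Piermont2024} also proceed in steps, but there a single expert gradually informs a decision maker. In \cite{FS2025}, an agent decides whether to raise the awareness of a principal before being screened.

That agents can understate but not overstate their awareness links the problem to partial verification (\cite{GL1986}) and to unidirectional incentive constraints (\cite{KS2024}). Our lower bounds use the envelope argument of \cite{Holmstrom1979}, and $R_i$ is a longest path in the manner of \cite{Rochet1987}. Testing participation and no deficit against a cheapest efficient mechanism follows \cite{KP1998}, and the resulting impossibility is in the spirit of \cite{MS1983}.

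Weighting by inverse inclusion probabilities is due to \cite{HT1952}. Randomly sampled counterfactuals are used to compute truthful payments in \cite{BKS2015}, where the obstacle is that the allocation rule can be run only once. Here the obstacle is that awareness cannot be lowered again. Charging one agent's term to the others is familiar from \cite{AGV1979}. Finally, \cite{RSTWZ2021} separate dominant strategy from ex post implementation exponentially in terms of communication. Theorem~\ref{thm:rate} and Remark~\ref{rem:expost} give such a separation in terms of transfers.

\appendix
\section{Proofs}

\subsection{Incentives in Gradual Elaboration Mechanisms}

The following observation is used throughout. Fix a state and a strategy of agent $j$. Her report at stage $u$ depends only on $c_0,\dots,c_u$, since she observes nothing else. Later reports project to it, so $\hat t_j|c_u$ also depends only on $c_0,\dots,c_u$. We write $\E_k$ for the expectation over the chain when $\hat p=k$.

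\begin{lemma}\label{lem:ic}
Consider a gradual elaboration mechanism in which $a_i$ depends on $i$'s own reports only through $\hat\ell_i$. Suppose that $a_i\ge0$ if $i$ is the discloser, $a_i\le0$ if another agent is, and $a_i=0$ if there is none.

Given an agent $i$, a state with $\ell_i=p$, and strategies of her opponents, let $q:=\bigvee_{j\ne i}\hat\ell_j$. On a chain to $k$, where $q\le k\le p$, let $C:=C_i(v_i(\cdot,t_i),\hat{\bm t}_{-i})$ and let $B$ be the value of $a_i$ when $\hat\ell_i=k$. If always
\begin{equation}\label{eq:key}
\E_p[C+B]\ \ge\ \E_k[C+B]\qquad\text{for }q\le k<p,
\end{equation}
then the mechanism implements efficiently by truth-telling.
\end{lemma}

\begin{proof}
Under truth-telling, $\hat p=p$ and $\hat{\bm t}=\bm t$, so the outcome is efficient.

Consider an information set of $i$ at a stage $u\ge1$, reached by truth-telling. Definition~\ref{def:dom} concerns states with $p=\ell_i\vee c_u$. Since $\ell_i\vee c_u\le\hat p\le p$, we have $\hat p=p$. For each realization of the chain, neither $\hat{\bm t}_{-i}$ nor $a_i$ depends on her remaining reports. Her utility is $v_i(x,t_i)-P_i(x,\hat{\bm t}_{-i})+a_i$ for some $x\in X^p$. It is maximal when her final report is $t_i$, as it is under truth-telling.

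At stage $0$, the relevant states have $\ell_i=p$. Truth-telling yields $\E_p[C+B]$. Any other strategy leads to $\hat p=k:=\hat\ell_i\vee q$, with $q\le k\le p$. We have $B\ge0$, because no other agent can be the discloser when $\hat\ell_i=k$. If $\hat\ell_i<k$, then $i$ is not the discloser and $a_i\le0\le B$. Hence on every chain her utility is at most $C+B$. Her expected utility is thus at most $\E_k[C+B]\le\E_p[C+B]$.
\end{proof}

The proof uses only that the distribution of the chain is determined by $\hat p$. It therefore also covers the variant in which $\hat p$ is announced at once.

\begin{lemma}\label{lem:index}
Fix a state with pooled level $p$ and a strategy of agent $j$. If $\hat\ell_j\le k<p$, then
\[
\E_p\big[b_j-s_j(\hat t_j)\big]\ \ge\ \E_k[b_j].
\]
\end{lemma}

\begin{proof}
The increment $z_j^u-z_j^{u-1}\ge0$ is a function of $c_0,\dots,c_u$. For $\bot<\ell\le p$, let $\Delta(\ell)\ge0$ be the average of this function over all saturated chains to $\ell$.

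A saturated chain to $p$ through $\ell$ consists of a segment from $\bot$ to $\ell$ and a segment from $\ell$ to $p$, and any two such segments can be combined. Conditional on containing $\ell$, its first segment is therefore uniform. The same holds with $k$ in place of $p$. Summing over $\bot<\ell\le p$, we obtain
\[
\E_p[b_j]=\sum_\ell\gamma_p(\ell)\Delta(\ell),\qquad
\E_k[b_j]=\sum_\ell\gamma_k(\ell)\Delta(\ell),\qquad
\E_p[z_j^d]=\sum_\ell\pi_p(\ell)\Delta(\ell).
\]
We also have $\gamma_p(\ell)\ge\gamma_k(\ell)+\pi_p(\ell)$. If $\ell\le k$, this follows by appending $p$ to a chain that attains $\gamma_k(\ell)$. Otherwise $\gamma_k(\ell)=0$, and $\pi_p(\ell)$ is the last term of every sum defining $\gamma_p(\ell)$. Hence $\E_p[b_j-z_j^d]\ge\E_k[b_j]$. Finally, $s_j(\hat t_j)\le z_j^d$ on every chain to $p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deficit}(a)]
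Both mechanisms meet the conditions on $a_i$ in Lemma~\ref{lem:ic}. To verify \eqref{eq:key}, let $q\le k<p$ and $\bar v:=\max_{x\in X^p}v_i(x,t_i)$. Under truth-telling, $i$ is the discloser. By \eqref{eq:price} and Lemma~\ref{lem:index},
\[
\E_p[C+B]\ \ge\ \bar v+\sum_{j\ne i}\E_p\big[b_j-s_j(\hat t_j)\big]\ \ge\ \bar v+\sum_{j\ne i}\E_k[b_j]\ \ge\ \E_k[C+B].
\]
The last step holds because prices are nonnegative, $X^k\subseteq X^p$, and $B$ is either $\sum_{j\ne i}b_j$ or $0$.

In the mechanism of Definition~\ref{def:vcg}, truthful utility is the Clarke utility plus $a_i\ge0$. In the self-financed mechanism, each $b_j$ with $j\ne i$ is charged in equal parts to $n-2$ agents, so $\sum_ga_g=0$. If $L$ is a chain, there is only one saturated chain to $\hat p$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:bounded}]
For $q\le k<p$, the constant premium at $p$ exceeds that at $k$ by at least $(n-1)\bar s(p)$. By \eqref{eq:price}, $C\ge\bar v-(n-1)\bar s(p)$ at level $p$, while $C\le\bar v$ at level $k$. So \eqref{eq:key} holds. The terms $a_g$ sum to zero and prices are nonnegative.
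\end{proof}

\subsection{Necessary Conditions}

In this subsection and the next, we consider an arbitrary mechanism that implements efficiently by $\bm\sigma^*$ in a product environment. An agent can \emph{imitate} another type with weakly lower initial awareness, by sending the reports that $\sigma_i^*$ prescribes to that type. A \emph{constant type} $w$ has the value function $w$ at all levels. The \emph{zero type} is the constant type $0$.

We use the usual envelope fact. If $U$ and $g$ are real functions on $[0,M]$ with
\begin{equation}\label{eq:env}
U(\alpha)\ge U(\alpha')+(\alpha-\alpha')g(\alpha')\qquad\text{for all }\alpha,\alpha',
\end{equation}
then $g$ is nondecreasing and $U(M)-U(0)=\int_0^Mg$. Indeed, \eqref{eq:env} traps $U(M)-U(0)$ between the lower and upper Riemann sums of $g$.

\begin{lemma}\label{lem:lower}
Fix an agent $i$, initial awareness levels of her opponents with join $q$, and their types $\bm t_{-i}$ at a level $p\ge q$. For $q\le k\le p$, let $e^k$ be her expected transfer under $\bm\sigma^*$ when she has awareness $k$ and the zero type, and the opponents have types $\bm t_{-i}|k$.
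\begin{enumerate}
\item[(i)] With awareness $k$ and any type $t_i\in T_i^k$, her expected utility is $C_i(t_i(k),\bm t_{-i}|k)+e^k$.
\item[(ii)] $e^k\ge e^{k'}+\delta_i(k',k)$ for $q\le k'<k\le p$.
\item[(iii)] Let $\ell_i\vee q=p$. The difference between her expected utility and $C_i(t_i(p),\bm t_{-i})$ does not change when only the coordinate $t_i(p)$ changes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w:=t_i(k)$. For $\alpha\in[0,1]$, let $U(\alpha)$ be the expected utility of the type $\alpha t_i$, and let $g(\alpha)$ be the expectation of $w(x)$ in her play. At the initial information set, she does not gain by imitating $\alpha't_i$. This is \eqref{eq:env}. Every outcome in the play of $\alpha't_i$ maximizes $\alpha'w-P_i(\cdot,\bm t_{-i}|k)$. So $\alpha\mapsto C_i(\alpha w,\bm t_{-i}|k)$ satisfies \eqref{eq:env} with the same $g$. The two functions thus increase by the same amount on $[0,1]$, and their values at $0$ are $e^k$ and $0$.

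(ii) The constant type $w$ with awareness $k$ can imitate the constant type $w$ with awareness $k'$. All levels in the resulting play are at most $k'$, so it is the play of the state with pooled level $k'$. By (i),
\[
C_i(w,\bm t_{-i}|k)+e^k\ge C_i(w,\bm t_{-i}|k')+e^{k'}.
\]
Rearrange and take the supremum over $w\in\V_i$.

(iii) Two types that differ only in the coordinate $p$ behave identically until the agent's awareness reaches $p$. At each information set where this first happens, Definition~\ref{def:dom} says that neither type gains by continuing as the other. These information sets are mutually exclusive, and plays that meet none of them are the same for both types. Averaging shows that neither type prefers the other's distribution of outcomes and transfers. Now repeat the argument of (i), scaling only the coordinate $t_i(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
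Fix $p>\bot$. Let all agents other than $1$ have initial awareness $\bot$, and let agents $3,\dots,n$ have zero types. Suppose that agent 2's value at level $k$ is $y^k$, with $y^\bot=0$. Lemma~\ref{lem:lower}(ii) for agent 1 gives
\begin{equation}\label{eq:auction}
e^p\ \ge\ e^k\ \ge\ e^\bot+y^k\qquad(k\le p),
\end{equation}
where $e^\bot$ does not depend on the values $y^k$.

(a) If $L(p)$ is infinite, choose $(y^k)_{k\le p}$ unbounded. Then \eqref{eq:auction} contradicts the finiteness of $e^p$.

(b) Consider the play under $\bm\sigma^*$ in the state with $\ell_1=p$ and all types zero. We claim that for each $k$ with $\bot<k\le p$, agent 2's current awareness equals $k$ at some stage.

Suppose not. Let $t^M$ be the type of agent 2 with value $M$ at level $k$ and $0$ at all other levels. Let $\sigma_2$ agree with $\sigma_2^*$, except that it imitates $t^M$ whenever her current awareness is exactly $k$. Against $\sigma_2$, the play of $\sigma_1^*$ is unchanged, so agent 1's transfer does not depend on $M$. Suppose instead that she imitates the zero type with awareness $k$. Then agent 2's awareness stays in $L(k)$, where $\sigma_2$ behaves exactly as $t^M$ does under $\sigma_2^*$. By \eqref{eq:auction}, agent 1 receives at least $e^\bot+M$. For large $M$ this contradicts conditional dominance, which proves the claim.

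Current awareness never decreases along a play. Hence $L(p)$ is a chain and the play has at least $|L(p)|$ stages. Any two levels lie below their join, so $L$ is a chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}(b)]
Let $\ell_1=p>\bot=\ell_2$. Agent 1 has the zero type, and agent 2 has value $M>0$ at level $p$ and $0$ below. By \eqref{eq:auction}, agent 1's expected transfer is at least $e^\bot+M$. Agent 2's Clarke utility is $M$, so by Lemma~\ref{lem:lower}(iii) her expected utility is $M$ plus a constant. She receives the object, so her expected transfer is this constant. The sum of expected transfers tends to infinity with $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
(a) Suppose that $\ell_i=p$. Participation of the zero type with awareness $q$ gives $e^q\ge0$. Applying Lemma~\ref{lem:lower}(ii) along any chain from $q$ to $p$ gives $e^p\ge R_i$, and Lemma~\ref{lem:lower}(i) gives the claim. If $\ell_i<p$, replace $t_i(p)$ by $0$. Her Clarke utility is then zero and her expected utility is nonnegative, so the claim follows from Lemma~\ref{lem:lower}(iii).

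(b) We verify \eqref{eq:key}. Since $L$ is a chain, the opponents' reports up to level $k$ are the same whether the mechanism stops at $k$ or continues to $p$. Let $\hat{\bm t}_{-i}$ be their final reports when it continues. Let $R_i^k$ be defined as $R_i$, with $k$ in place of $p$ and with these reports. For $w=t_i(p)$ and $q\le k<p$,
\begin{equation}\label{eq:chain}
C_i(w,\hat{\bm t}_{-i}|k)+R_i^k\ \le\ C_i(w,\hat{\bm t}_{-i})+\delta_i(k,p)+R_i^k\ \le\ C_i(w,\hat{\bm t}_{-i})+R_i^p.
\end{equation}
This is \eqref{eq:key}, so Lemma~\ref{lem:ic} applies. Truthful utilities equal the bounds in (a), since $R_i=0$ when $q=p$. They are nonnegative.

Under efficient implementation, expected revenue is maximal welfare minus the sum of expected utilities. This mechanism therefore has the highest revenue in every state among those satisfying participation. Its revenue is the Clarke revenue minus the discloser's $R_i$, if there is a discloser. The last assertion follows.

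(c) Let $\ell_1=p>\bot$ and let all others have awareness $\bot$. Agent 2 has value $1$ at level $p$, and all other values are zero. Then $R_1\ge\delta_1(\bot,p)=1$, also when values are restricted to $[0,1]$, and agent 2's Clarke utility is $1$. By (a), expected utilities sum to at least $2$. Welfare is $1$, so the expected deficit is at least $1$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:expost}]
Truthful opponents finally report $\bm t_{-i}|k$ when $\hat p=k$. So \eqref{eq:chain} holds on any lattice, and the proof of Lemma~\ref{lem:ic} applies against these opponents. A chain of subsets has at most $m$ steps, and $\delta_i(k',k)\le\sum_{j\ne i}s_j(t_j|k)$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:stake}]
Let $L=\{\bot,p\}$ and $X^\bot=X^p=[0,1]$. Give agent 1 the product types in which $\V_1$ consists of all bounded, nonnegative, upper semi-continuous functions. Agent 2 has one type at each level. Her value function is zero at $\bot$. At $p$, it is $0$ for $x=0$ and $-1/x$ for $x>0$. The proof of Lemma~\ref{lem:lower}(i) and (ii) uses the product structure and boundedness only for agent $i$, so it applies to agent 1 with $\ell_2=\bot$. Taking $w=\frac1x\mathbf 1_{\{x\}}$ gives $e^p\ge e^\bot+1/x$ for every $x\in(0,1]$, which is impossible.
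\end{proof}

\subsection{The Optimal Rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) On the lattice of subsets,
\[
\pi_p(k)=\binom{|p|}{|k|}^{-1},\qquad\gamma_p(k)=\sum_{u=|k|}^{|p|}\binom u{|k|}^{-1}.
\]
As $|p|\le m$, each ratio in \eqref{eq:index} is at most $K_m$. Hence $b_j\le K_mz_j^d$.

\medskip
(b) Let $r$ attain the maximum defining $K_m$. Let $p$ be the set of all items, and let $S:=\{k:|k|\ge r\}$. All agents other than $1$ have initial awareness $\emptyset$. Agents $3,\dots,n$ have zero types and follow $\bm\sigma^*$.

For a level $k$, let $x_k\in\{0,1\}$ be the parity of $|k|$. Let $t^M$ be the following type of agent 2. At each level $k\in S$, she has value $0$ for $x_k$ and value $M$ for the other outcome. At all other levels her values are zero. Let $F^0(k)$ and $F^M(k)$ be the expected transfers under $\bm\sigma^*$ to the zero type of agent 1 with awareness $k$, when agent 2 has the zero type and the type $t^M$, respectively. Put $A_0:=\min_kF^0(k)$, which does not depend on $M$. We bound $F^M(p)$ from below in three steps.

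\smallskip
\emph{Step 1: decomposition.} Say that agent 2 \emph{enters at} $\kappa\in S$ if $\kappa$ is her first current awareness level in $S$. Before entry, $t^M$ and the zero type have the same projections and so behave identically.

Let $\sigma^\kappa$ be the following strategy for the zero type of agent 2. She follows $\sigma_2^*$ unless she enters at $\kappa$, and from such an entry on she imitates $t^M$. Suppose that agent 1 follows $\sigma_1^*$, with any type and awareness. The plays against $\sigma^\kappa$ with entry at $\kappa$ are then the plays under $\bm\sigma^*$ of the state with $t^M$ that have entry at $\kappa$, with the same probabilities. Its other plays are likewise those of the state in which agent 2 has the zero type.

Let $F_\kappa(k)$ be the expected transfer to the zero type of agent 1 with awareness $k$ against $\sigma^\kappa$. Entries at different levels are mutually exclusive, and plays without entry are the same in both states. Therefore
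\begin{equation}\label{eq:decomp}
F^M(p)-F^0(p)=\sum_{\kappa\in S}\big(F_\kappa(p)-F^0(p)\big).
\end{equation}
If $k\notin S$, there is no entry, so $F_\kappa(k)=F^0(k)\ge A_0$.

\smallskip
\emph{Step 2: a recursion.} We show that each $k\in S$ has a probability distribution $\mu_k$ on $\{\kappa\in S:\kappa\subseteq k\}$ such that
\begin{equation}\label{eq:rec}
F_\kappa(k)\ \ge\ F_\kappa(k')+M\mu_k(\kappa)
\end{equation}
for all $\kappa\in S$ and all $k'\subset k$ with $|k'|=|k|-1$. Here $\mu_k(\kappa)=0$ if $\kappa\not\subseteq k$.

Give agent 1 awareness $k$ and the constant type $w_\alpha:=\alpha\mathbf 1_{\{x_k\}}$. For $0<\alpha<M$, efficiency requires the outcome $x_k$ if agent 2 has the zero type, and the other outcome if she has type $t^M$. So agent 2 enters in every play. Let $\rho(\kappa,\alpha)$ be the probability that she enters at $\kappa$. Then $\sum_\kappa\rho(\kappa,\alpha)=1$, and $\rho(\kappa,\alpha)=0$ unless $\kappa\subseteq k$.

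For $\alpha\in[0,M]$, let $U(\alpha)$ be the expected utility of $w_\alpha$ against $\sigma^\kappa$, and let $g(\alpha)$ be the probability of $x_k$. Conditional dominance against $\sigma^\kappa$ gives \eqref{eq:env}. By Step 1, $g(\alpha)=1-\rho(\kappa,\alpha)$ for $0<\alpha<M$. Hence
\begin{equation}\label{eq:UM}
U(M)=F_\kappa(k)+M\big(1-\mu_k(\kappa)\big),\qquad\text{where }\mu_k(\kappa):=\frac1M\int_0^M\rho(\kappa,\alpha)\,d\alpha.
\end{equation}

Now give agent 1 awareness $k'$ and the constant type $w_\varepsilon$, with $\varepsilon>0$. Since $x_k\ne x_{k'}$, both $t^M$ and the zero type weakly prefer $x_k$ at level $k'$. By efficiency and Step 1, the outcome against $\sigma^\kappa$ is $x_k$ for sure. This type of agent 1 can secure expected utility $F_\kappa(k')$ or more by imitating the zero type. Her expected transfer is thus at least $F_\kappa(k')-\varepsilon$. The type $w_M$ with awareness $k$ can in turn imitate her, so $U(M)\ge M+F_\kappa(k')-\varepsilon$. Letting $\varepsilon\to0$ and using \eqref{eq:UM} gives \eqref{eq:rec}.

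\smallskip
\emph{Step 3: averaging.} Fix $\kappa\in S$. Let $k_0\subset\dots\subset k_m=p$ be a uniformly random saturated chain through $\kappa$. Summing \eqref{eq:rec} gives
\[
F_\kappa(p)\ge A_0+M\sum_{u=r}^m\mu_{k_u}(\kappa).
\]
A given $k\supseteq\kappa$ of size $u$ lies on this chain with probability
\[
\binom{m-|\kappa|}{m-u}^{-1}\ \ge\ \binom{m-r}{m-u}^{-1}.
\]
Take expectations, sum over $\kappa\in S$, and use $\sum_\kappa\mu_k(\kappa)=1$. This yields
\[
\sum_{\kappa\in S}F_\kappa(p)\ \ge\ |S|A_0+M\sum_{u=r}^m\binom mu\binom{m-r}{m-u}^{-1}\ =\ |S|A_0+K_mM,
\]
where the equality uses $\binom mu\binom ur=\binom mr\binom{m-r}{m-u}$. By \eqref{eq:decomp}, $F^M(p)\ge K_mM-A$ with $A:=(|S|-1)F^0(p)-|S|A_0$. This constant does not depend on $M$.

\medskip
(c) For $m\ge2$, taking $r=\lfloor m/2\rfloor$ gives $K_m\ge\binom m{\lfloor m/2\rfloor}$. The term for $r=1$ is $O(m\log m)$. For $r\ge2$, the identity
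\[
\binom ur^{-1}=\frac r{r-1}\left[\binom{u-1}{r-1}^{-1}-\binom u{r-1}^{-1}\right]
\]
shows that the $r$th term is at most $\frac r{r-1}\binom mr$. For $r\ge m/4$, this is at most $(1+O(1/m))\binom m{\lfloor m/2\rfloor}$. For $2\le r<m/4$, it is at most $2\binom mr$, which is less than $\binom m{\lfloor m/2\rfloor}$ when $m$ is large.
\end{proof}

\end{document}
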